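# Pass-Optimal Approximate Survivable Network Design in Streaming and Distributed Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *survivable network design* problem asks for a cheapest subgraph that contains a prescribed number of edge-disjoint paths between each pair of nodes. We show how to approximate it within a factor of $2+\varepsilon$ without storing the input graph. Let $n$ be the number of nodes and $k$ the largest requirement, and let $\widetilde O(\cdot)$ suppress factors polylogarithmic in $n$. For polynomially bounded integer costs, we obtain randomized algorithms with the following guarantees:

1. *Multipass streaming model:* a $(2+\varepsilon)$-approximation in $O(p/\varepsilon)$ passes, $\widetilde O(\varepsilon^{-2}k^{1-1/p}n^{1+1/p})$ space and polynomial time, for every $p\le\log n$. In particular, $\widetilde O(\varepsilon^{-2}kn)$ space and $O(\varepsilon^{-1}\log n/\log\log n)$ passes suffice.
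2. *Congested Clique model:* a $(2+\varepsilon)$-approximation in $\widetilde O(\varepsilon^{-2}k)$ rounds.

For polylogarithmic $k$, the best previous ratio in $\widetilde O(n)$ space was $O(\log n/\log\log n)$. In this regime and for fixed $\varepsilon$, our number of passes is optimal up to a constant factor, even among algorithms with an arbitrary constant ratio.

## 1 Introduction

Survivable network design (SNDP) is a central problem in approximation algorithms. It contains shortest paths, Steiner trees, Steiner forests and minimum-cost $k$-edge-connected spanning subgraphs as special cases. When the graph fits into memory, Jain's iterated rounding [Jai01] gives a 2-approximation.

Much less is known when the edges arrive as a stream. A solution may have $\Omega(kn)$ edges, so $\widetilde O(kn)$ is the natural space bound. For polylogarithmic $k$, the best published algorithm within this bound makes one pass and has ratio $O(\log n/\log\log n)$ [CJMV25]. Any constant ratio requires $\Omega(\log n/\log\log n)$ passes [AHS25]. This leaves open whether a small number of passes suffices for a constant ratio. We show that $O(\log n/\log\log n)$ passes suffice, and that the ratio can be made arbitrarily close to Jain's.

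Our algorithm finds a sparse subgraph that preserves the optimum of the cut relaxation up to a factor of $1+\varepsilon$. It repeatedly solves the dual program on the stored edges, raises the sampling probabilities of edges whose dual constraints are violated, and samples again. The main difficulty is that a constraint may be violated by a large factor. We prove that such violations are exponentially rare in that factor.

**Our Contributions and Results.** The proof has three ingredients.

- **(C1)** In a suitable dual solution, the position of a node is approximately determined by a majority vote among cluster centers. This remains true in the presence of edge capacities, which allow the dual to stretch individual stored edges arbitrarily.
- **(C2)** Violations by a larger factor can be recognized from fewer centers. With a space overhead of $K$, this lets us multiply the sampling probability of an edge violated by a factor of $s$ by $K^{\Omega(s)}$.
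- **(C3)** The required dual solutions, and the final rounding, can be computed in polynomial time and linear space.

They lead to the following results.

- **(R1)** *Multipass streaming model:* We compute a $(2+\varepsilon)$-approximation in $O(p/\varepsilon)$ passes and $\widetilde O(\varepsilon^{-2}k^{1-1/p}n^{1+1/p})$ space (Theorem 4.1). For polylogarithmic $k$ and any fixed ratio above 2, the pass complexity of SNDP in $\widetilde O(n)$ space is therefore $\Theta(\log n/\log\log n)$ (Corollary 4.3).
- **(R2)** *Congested Clique model:* We compute a $(2+\varepsilon)$-approximation in $\widetilde O(\varepsilon^{-2}k)$ rounds (Theorem 4.4).

These results concern edge connectivity and streams without deletions. We do not claim that the dependence on $\varepsilon$ is optimal.

**Related Work on Network Design in Streams.** Jin, Kapralov, Mahabadi and Vakilian [JKMV24] gave a one-pass $O(t\log k)$-approximation for SNDP in $\widetilde O(kn^{1+1/t})$ space. Chekuri, Jain, Mahabadi and Vakilian [CJMV25] improved this to ratio $O(t)$ in $\widetilde O(k^{1/2-1/(2t)}n^{1+1/t}+kn)$ space. They showed that a fault-tolerant spanner preserves the cut relaxation up to the order of its stretch, and our Lemma 2.5 is a dual form of this fact. For requirements in $\{0,1\}$, Coupette, Montaseri and Lenzen [CML24] obtain ratio $2+\varepsilon$ in polylogarithmically many passes. We know of no such result for general requirements.

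**Comparison to Shortest Path Algorithms.** Becker, Forster, Karrenbauer and Lenzen [BFKL21] keep a spanner in memory and use the fact that a transshipment dual feasible on the spanner violates no constraint by more than the stretch. We use a spanner in the same role.

Alternating between sampling constraints and reweighting the violated ones goes back to Clarkson [Cla95]. Assadi [Ass24] applied it to approximate matching in streams. Assadi, Hoppenworth and Sundaresan [AHS25] combined it with a spanner and obtained $(1+\varepsilon)$-approximate shortest paths in $O(\varepsilon^{-1}(\log n/\log\log n)^2)$ passes. Our outer loop follows this pattern. The square arises from multiplying the number of violations of an edge by the largest possible violation. We bound the sum of the violations directly, which saves one of the two factors.

**Further Related Work.** Our hierarchy of centers is a variant of Parter's fault-tolerant version [Par22] of the Baswana–Sen clustering [BS07]. Iterated rounding with an approximate LP solver is due to Feldmann, Könemann, Pashkovich and Sanità [FKPS16]. We prove the versions of both that we need.

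## 2 General Approach for Solving the Cut Relaxation

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes, $m$ edges and integer costs $1\le w_e\le W$, where $W$ is polynomial in $n$. Each pair of nodes has an integer requirement $r(u,v)\ge0$, and $k\ge1$ is the largest one. We assume that $E$ meets all requirements, so $k<n$. Throughout, $1/n\le\varepsilon\le1$. "With high probability" means with probability at least $1-n^{-c}$ for any chosen constant $c$.

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. Let $f(S)$ be the largest requirement of a pair separated by $S$, with $f(\emptyset)=f(V)=0$. By Menger's theorem, $F\subseteq E$ is *feasible* if and only if $|F\cap\delta(S)|\ge f(S)$ for all $S$.

Keeping only a maximum spanning forest of the requirements does not change $f$, so $f$ can be stored in $O(n)$ words. The function $f$ is *skew-supermodular* [Jai01]: for all $A,B\subseteq V$,
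$$f(A)+f(B)\le\max\{f(A\cap B)+f(A\cup B),\ f(A\setminus B)+f(B\setminus A)\}.$$

A *dual solution* $y$ assigns a weight $y_S\ge0$ to every nonempty $S\subseteq V$. The *load* of an edge is $y(e)=\sum_{S:e\in\delta(S)}y_S$, and $e$ is *overloaded* if $y(e)>w_e$. For feasible $H\subseteq E$, the cut relaxation and its dual are
$$\mathrm{LP}(H)=\min\{w^Tx: x\in[0,1]^H,\ x(\delta(S)\cap H)\ge f(S)\ \forall S\}=\max_{y\ge0}\mathrm{val}_H(y),$$
where
$$\mathrm{val}_H(y)=\sum_S f(S)y_S-\sum_{e\in H}(y(e)-w_e)^+ .$$
Note that $\mathrm{LP}(H)\ge\mathrm{LP}(E)\ge1$.

Let $x$ be feasible for $\mathrm{LP}(E)$. Then $\sum_Sf(S)y_S\le\sum_ex_ey(e)$, and $x_ey(e)\le x_ew_e+(y(e)-w_e)^+$ for every edge. Hence
$$\mathrm{val}_H(y)\le\sum_{e\in H}x_ew_e+\sum_{e\notin H}x_e\,y(e).\tag{1}$$

### 2.1 Overview of the Algorithm

Fix an integer $K\ge2$, and let $p\ge1$ be the least integer with $K^p\ge n/k$. We construct edge sets $H_0\subseteq H_1\subseteq\dots\subseteq H_N$ and a nearly optimal dual solution $y_t$ for each $H_t$ with $t\ge1$. By (1), it suffices that no edge accumulates much overload while it is outside the stored set.

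Every edge starts with sampling probability $K^{-p}$. When its load is $s>1$ times its cost, we multiply this probability by $K^{\Theta(s)}$. An edge whose probability reaches 1 is stored. The overload factors of an edge then sum to $O(p)$, so $N=O(p/\varepsilon)$ iterations suffice.

We must also show that these large updates keep the samples small. Section 2.2 provides dual solutions with short descriptions. Sections 2.3 and 2.4 show that overloads by a factor of $s$ have descriptions that are shorter by a factor of $K^{\Omega(s)}$. A union bound in Section 2.5 completes the analysis.

### 2.2 An Oracle for Regular Dual Solutions

Two sets *overlap* if they are neither disjoint nor nested. A family is *laminar* if no two of its members overlap. A laminar family of nonempty subsets of a $c$-element set has at most $2c$ members and can be stored as a forest in $O(c)$ words.

**Definition 2.1.** A dual solution is *$H$-regular* if its support is laminar and, for every $S$ in the support, $\delta(S)$ contains at most $k$ overloaded edges of $H$.

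**Lemma 2.2.** *Given a feasible $H$ and $\eta\ge1/\mathrm{poly}(n)$, an $H$-regular $y$ with $\mathrm{val}_H(y)\ge\mathrm{LP}(H)-\eta$ can be computed deterministically in polynomial time and $O(n+|H|)$ words. This also holds if some costs are zero.*

*Proof.* Let $L=\lceil2mW/\eta\rceil$ and $M=\lceil2mL/\eta\rceil$. For integers $t$, define
$$\sigma(t)=\min\{1,\max\{0,1+t/L\}\},\qquad g(t)=\sum_{s<t}\sigma(s).$$
Then $g$ is nondecreasing and $t^+\le g(t)\le t^++L$. We maintain an integral dual solution $Y$ with laminar support, starting from $Y=0$. Put $t_e=Y(e)-Mw_e$ and
$$\Phi(Y)=\sum_Sf(S)Y_S-\sum_{e\in H}g(t_e).$$

*Local steps.* Let $x_e=\sigma(t_e)$ and $x^-_e=\sigma(t_e-1)$ for $e\in H$, and let both be zero outside $H$. Adding a unit to $Y_S$ changes $\Phi$ by $f(S)-x(\delta(S))$. Removing a unit from a set $S$ in the support changes it by $x^-(\delta(S))-f(S)$. We make such steps as long as one of them increases $\Phi$. Improving additions are found by one minimum cut computation for each pair in the requirement forest. Improving removals are found by scanning the support.

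*Restoring laminarity.* We add a unit on a set $X$ by the usual uncrossing. While some support set overlaps $X$, take an inclusion-minimal such set $S$ and remove a unit from it. Choose
$$(S',X')\in\{(S\cap X,\ S\cup X),\ (S\setminus X,\ X\setminus S)\}$$
with $f(S')+f(X')\ge f(S)+f(X)$. Add a unit to $S'$ and continue with $X'$ in place of $X$. No load increases in this exchange, so $\Phi$ does not decrease.

By minimality, every support set strictly inside $S$ lies in $S\cap X$ or in $S\setminus X$. Hence the support stays laminar. Neither $S$ nor $S'$ overlaps $X'$. A set that overlaps neither $S$ nor $X$ either contains $S\cup X$ or lies in one cell of their Venn diagram, so it does not overlap $X'$ either. Thus the number of overlapping support sets drops, and the uncrossing ends after at most $2n$ exchanges.

*Termination.* Each local step gains at least $1/L$. We have $\Phi(0)\ge-mL$ and $\Phi(Y)\le M\,\mathrm{val}_H(Y/M)\le MmW$. The number of steps, and hence every entry of $Y$, is polynomially bounded.

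*The output.* Return $y=Y/M$. At termination, $x$ is feasible for $\mathrm{LP}(H)$, and $x^-(\delta(S))\le f(S)\le k$ on the support. Overloaded edges of $H$ have $x_e^-=1$, so $y$ is $H$-regular. Since $x^-_e\ge x_e-1/L$ and $x_e^-t_e\ge t_e^+-L$,
$$\sum_Sf(S)Y_S\ \ge\ \sum_{e\in H}x_e^-(Mw_e+t_e)\ \ge\ M\,\mathrm{LP}(H)-\frac{MmW}{L}+\sum_{e\in H}t_e^+-mL .$$
Dividing by $M$ gives $\mathrm{val}_H(y)\ge\mathrm{LP}(H)-\eta$. ∎

### 2.3 A Hierarchy of Fans

Let $Q=4kp+1$. Let $\omega_e$ be the least power of two that is at least $w_e$, so that $w_e\le\omega_e<2w_e$. The edges with a common value $\omega_e=\omega$ form the *class* $\omega$. There are $O(\log n)$ classes.

**Definition 2.3.** A *fan hierarchy* consists of an edge set $H_0\subseteq E$, sets of *centers* $V=C_0\supseteq\dots\supseteq C_{p-1}$, and sets $V=V_0^\omega\supseteq\dots\supseteq V_{p-1}^\omega$ for each class $\omega$. The *height* $h(e)$ of an edge of class $\omega$ is the largest $i$ such that $V_i^\omega$ contains both endpoints. We require two properties.

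1. Every $v\in V_i^\omega$ has a designated *$i$-fan*. This is a list of $Q$ paths from $v$ to $C_i$ that are pairwise disjoint apart from $v$. Each path has at most $i$ edges, all in $H_0$ and of class $\omega$. A 0-fan consists of $Q$ copies of the trivial path.
2. The endpoints of every $e\notin H_0$ are joined by $4k$ walks, such that no edge lies on more than two of them. Each walk has at most $2h(e)+1$ edges, all in $H_0$ and of the class of $e$.

**Lemma 2.4.** *There is a randomized construction of a fan hierarchy such that, with high probability, $|C_i|=O(n/K^i+\log n)$ for all $i$ and the hierarchy occupies $\widetilde O(knK)$ words.*

We defer the construction to Section 5 and fix a fan hierarchy for the rest of this section.

**Lemma 2.5.** *The set $H_0$ is feasible. If $H\supseteq H_0$ and $y$ is $H$-regular, then $y(e)\le(4h(e)+2)\,\omega_e$ for every $e\notin H_0$.*

*Proof.* If $\delta(S)$ contains an edge outside $H_0$, then all $4k$ walks of this edge cross $S$, so $|\delta(S)\cap H_0|\ge2k$. Otherwise $\delta(S)\subseteq H_0$. In both cases $|\delta(S)\cap H_0|\ge f(S)$.

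Now let $e\notin H_0$, and let $S$ be a support set with $e\in\delta(S)$. At most $2k$ of the walks of $e$ contain an overloaded edge of $\delta(S)$. Hence at least $2k$ walks cross $S$ in an edge that is not overloaded, and such an edge has load at most $\omega_e$. Summing over $S$ with weights $y_S$ gives
$$2k\,y(e)\le4k\,(2h(e)+1)\,\omega_e .\qquad∎$$

### 2.4 Recognizing Large Overloads from Few Centers

In this subsection, $H\supseteq H_0$ and $y$ is $H$-regular.

Fix a class $\omega$ and a level $i$. For $v\in V_i^\omega$, let $b_v(S)=1$ if more than half of the paths of its $i$-fan end in $S$, and let $b_v(S)=0$ otherwise. This bit depends only on the *trace* $S\cap C_i$. We say that $S$ *misplaces* $v$ if $b_v(S)$ differs from the indicator of $v\in S$.

**Lemma 2.6.** *The sets that misplace $v$ have total weight at most $4i\omega$.*

*Proof.* Suppose that a support set $S$ misplaces $v$. Since $Q$ is odd, more than $Q/2$ paths of the fan cross $S$. The paths are edge-disjoint, so at most $k$ of them contain an overloaded edge of $\delta(S)$. Hence at least $Q/2-k\ge Q/4$ of them cross $S$ in an edge that is not overloaded. The edges of the fan that are not overloaded have total load at most $Qi\omega$. Dividing by $Q/4$ proves the claim. ∎

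For an edge $e=\{u,v\}$ with $h(e)\ge i$, use the $i$-fans of its class to define the *predicted load*
$$\hat y_i(e)=\sum_Sy_S\,|b_u(S)-b_v(S)| .$$
A set that misplaces neither endpoint contributes equally to $y(e)$ and $\hat y_i(e)$. Lemma 2.6 therefore gives
$$|\hat y_i(e)-y(e)|\le8i\,\omega_e.\tag{2}$$
In particular, $\hat y_0(e)=y(e)$. Define
$$X_0=\{e\in E:\hat y_0(e)>w_e\},\qquad X_i=\{e\in E:h(e)\ge i,\ \hat y_i(e)>16i\,\omega_e\}\quad(1\le i<p).$$
By (2), every edge of every $X_i$ is overloaded. The *penalty* of an edge is
$$\pi(e)=\begin{cases}1+\max\{i:e\in X_i\}&\text{if }e\in X_0\setminus H,\\0&\text{otherwise.}\end{cases}$$

The next lemma is the core of the analysis.

**Lemma 2.7.** *The following statements hold.*

*(a) Every $e\notin H$ satisfies $y(e)\le(1+48\pi(e))\,w_e$.*

*(b) For every $i$, we have $|X_i\cap H|\le4k|C_i|$.*

*(c) For every $i$, the set $X_i$ belongs to a family $\mathcal F_i$ of $n^{O(|C_i|)}$ edge sets. This family depends only on the input and the fan hierarchy, and not on $H$ or $y$.*

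*Proof.* (a) If $\pi(e)=0$, then $e$ is not overloaded. Otherwise let $i=\pi(e)\ge1$. If $h(e)\ge i$, then $e\notin X_i$ and (2) give $y(e)\le24i\,\omega_e\le48i\,w_e$. If $h(e)<i$, then Lemma 2.5 gives $y(e)\le4i\,\omega_e\le8i\,w_e$.

(b) Every edge of $X_0\cap H$ is overloaded and crosses one of at most $2n$ support sets. Regularity thus gives $|X_0\cap H|\le2kn$.

Let $i\ge1$. Group the support sets with nonempty trace on $C_i$ according to this trace. The traces form a laminar family, so there are at most $2|C_i|$ groups. Say that an edge *dominates* a group if the sets it crosses carry more than half of the group's weight. Every set is crossed by at most $k$ overloaded edges of $H$. By averaging, at most $2k$ such edges dominate any one group.

It remains to show that every $e=\{u,v\}\in X_i$ dominates some group. The groups on which $b_u\ne b_v$ have total weight $\hat y_i(e)>16i\,\omega_e$. A set in one of these groups that $e$ does not cross must misplace $u$ or $v$. By Lemma 2.6, such sets have total weight at most $8i\,\omega_e<\hat y_i(e)/2$. Hence $e$ dominates one of these groups.

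(c) If $C_i$ is empty, then so is $X_i$. Otherwise, the forest representation shows that there are $n^{O(|C_i|)}$ choices for the laminar family of nonempty traces. Fix one, with $d\le2|C_i|$ members, and let $z\in\mathbb R^d$ be the vector of group weights.

For each edge with $h(e)\ge i$, membership in $X_i$ is now a condition $a_e^Tz>\theta_e$, where $a_e\in\{0,1\}^d$ and $\theta_e$ do not depend on $z$. Thus $X_i$ is cut out of the at most $m$ points $(a_e,\theta_e)$ by a linear halfspace of $\mathbb R^{d+1}$. Such halfspaces have VC dimension $d+1$. By the Sauer–Shelah lemma, they cut out at most $(m+1)^{d+1}$ different sets. ∎

### 2.5 Generic Algorithm

The following algorithm does not refer to a particular model of computation.

> **Algorithm 1:** `sparsify`$(G,f,K,\varepsilon)$
>
> 1. Construct a fan hierarchy with edge set $H_0$.
> 2. Set $N=\lceil192p/\varepsilon\rceil$ and $q_1(e)=K^{-p}$ for all $e\in E$.
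> 3. For $t=1,\dots,N$:
>    - Form $R_t$ by sampling each $e\in E$ independently with probability $q_t(e)$.
>    - Set $H_t=H_{t-1}\cup R_t$.
>    - Compute an $H_t$-regular $y_t$ by Lemma 2.2 with $\eta=\varepsilon/2$.
>    - Let $\pi_t$ be the penalty for $H_t$ and $y_t$. Set $q_{t+1}(e)=\min\{1,\ q_t(e)K^{\pi_t(e)}\}$.
> 4. Return $H_N$.

**Proof of correctness.** The approximation guarantee holds for all outcomes of the random choices.

**Lemma 2.8.** $\mathrm{LP}(H_N)\le(1+\varepsilon)\,\mathrm{LP}(E)$.

*Proof.* We first show that $\sum_t\pi_t(e)\le2p$ for every edge $e$. Let $t$ be the last iteration with $\pi_t(e)>0$, if there is one. Then $e\notin H_t$, so $q_t(e)<1$, and the earlier penalties of $e$ sum to less than $p$. The last penalty is at most $p$.

Let $x$ be optimal for $\mathrm{LP}(E)$. By $H_t\subseteq H_N$, inequality (1) and Lemma 2.7(a), every iteration satisfies
$$\mathrm{LP}(H_N)-\frac\varepsilon2\ \le\ \mathrm{val}_{H_t}(y_t)\ \le\ \sum_{e\in E}x_ew_e\,(1+48\pi_t(e)).$$
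The average of the right-hand side over $t$ is at most $(1+96p/N)\,\mathrm{LP}(E)\le(1+\varepsilon/2)\,\mathrm{LP}(E)$. The claim follows from $\mathrm{LP}(E)\ge1$. ∎

**Bounding the number of stored edges.** We write $q_t(X)=\sum_{e\in X}q_t(e)$.

**Lemma 2.9.** *With high probability, $|H_0|+\sum_t|R_t|=\widetilde O(\varepsilon^{-2}knK)$.*

*Proof.* Assume the bounds of Lemma 2.4. Fix $t$ and condition on all choices made before $R_t$ is drawn. This fixes $q_t$ and the families $\mathcal F_i$.

For each $i$ with $C_i\neq\emptyset$, let $\mu_i=c\,(k+\log n)|C_i|$, where $c\ge8$ is a large constant. By a Chernoff bound, a fixed set $X$ with $q_t(X)\ge\mu_i$ satisfies
$$|X\cap R_t|>\mu_i/2\ge4k|C_i|$$
except with probability $e^{-\mu_i/8}$. By Lemma 2.7(c) and a union bound, with high probability this holds for all $i$ and all such $X\in\mathcal F_i$ simultaneously.

The set $X_i$ defined by $y_t$ belongs to $\mathcal F_i$. Since $R_t\subseteq H_t$, Lemma 2.7(b) gives $|X_i\cap R_t|\le4k|C_i|$. Therefore $q_t(X_i)<\mu_i$. Levels with $C_i=\emptyset$ have $X_i=\emptyset$ and contribute nothing.

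An edge with penalty $i+1$ lies in $X_i$. Using $|C_i|=O(n/K^i+\log n)$ and $K^i\le K^{p-1}<n$, we obtain
$$q_{t+1}(E)-q_t(E)\ \le\ \sum_{i<p}K^{i+1}q_t(X_i)\ \le\ c\,(k+\log n)\sum_{i<p}K^{i+1}|C_i|\ =\ \widetilde O(knK).$$
Initially, $q_1(E)\le mk/n\le kn$. Hence, with high probability, $q_t(E)=\widetilde O(NknK)$ for all $t\le N$. A further Chernoff bound gives the same estimate for $|R_t|$. Summing over the $N=\widetilde O(1/\varepsilon)$ iterations completes the proof. ∎

The two lemmas give the main result of this section.

**Theorem 2.10.** *After $O(p/\varepsilon)$ iterations, Algorithm 1 returns a feasible $H\subseteq E$ with $\mathrm{LP}(H)\le(1+\varepsilon)\,\mathrm{LP}(E)$. With high probability, the hierarchy, all samples and all dual solutions together occupy $\widetilde O(\varepsilon^{-2}knK)$ words.*

## 3 Integral Solutions

Running Jain's algorithm on $H$ would already give the desired ratio. It requires exact vertex solutions of linear programs, however. To stay within our space bound, we use only its structural guarantee.

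**Theorem 3.1** ([Jai01]). *Let $H$ be feasible and let $F\subseteq H$ be infeasible. Then every vertex of the polytope*
$$\{x\in[0,1]^{H\setminus F}:\ x(\delta(S)\cap(H\setminus F))\ge f(S)-|\delta(S)\cap F|\ \ \forall S\}$$
*has a coordinate of value at least $1/2$.*

**Lemma 3.2.** *Given a feasible $H$, a feasible $F\subseteq H$ with $w(F)\le(2+\varepsilon)\,\mathrm{LP}(H)$ can be computed deterministically in polynomial time and $O(n+|H|)$ words.*

*Proof.* Let $\lambda(F)$ be the value of $\mathrm{LP}(H)$ after the costs of $F$ are set to zero. It equals the minimum cost over the polytope of Theorem 3.1. Lemma 2.2 with $\eta=\varepsilon/(2|H|)$ provides an estimate $\tilde\lambda(F)\in[\lambda(F)-\eta,\lambda(F)]$.

Start with $F=\emptyset$. While $F$ is infeasible, which we test by maximum flow computations, add an edge $e\in H\setminus F$ that minimizes $\tilde\lambda(F+e)+w_e/2$.

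Applying Theorem 3.1 to an optimal vertex gives an edge $e^*$ with $\lambda(F+e^*)+w_{e^*}/2\le\lambda(F)$. The chosen edge therefore satisfies
$$\lambda(F+e)+w_e/2\le\lambda(F)+\eta .$$
Summing over at most $|H|$ steps gives $w(F)\le2\,\mathrm{LP}(H)+\varepsilon\le(2+\varepsilon)\,\mathrm{LP}(H)$. ∎

**Corollary 3.3.** *Algorithm 1 followed by Lemma 3.2, both run with accuracy $\varepsilon/4$, returns a feasible edge set of cost at most $(2+\varepsilon)\,\mathrm{LP}(E)$. In particular, it is a $(2+\varepsilon)$-approximation for SNDP.*

*Proof.* We have $(2+\varepsilon/4)(1+\varepsilon/4)\le2+\varepsilon$, and $\mathrm{LP}(E)$ is at most the cost of an optimal solution. ∎

## 4 Implementation in Streaming and Distributed Models

### 4.1 Multipass Streaming

**Model.** In each pass, the algorithm reads the edges with their costs, and the nonzero requirements. The order is arbitrary but independent of the algorithm's random choices. Space is counted in words of $O(\log n)$ bits and includes all computation between and after the passes.

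**Theorem 4.1.** *For every integer $1\le p\le\log n$, there is a randomized polynomial-time streaming algorithm that, with high probability, computes a $(2+\varepsilon)$-approximation for SNDP in $O(p/\varepsilon)$ passes and $\widetilde O(\varepsilon^{-2}k^{1-1/p}n^{1+1/p})$ space.*

*Proof.* In the first pass we maintain a maximum spanning forest of the requirements, which determines $f$ and $k$. Set $K=\lceil(n/k)^{1/p}\rceil\ge2$. The parameter that Section 2.1 derives from $K$ is at most the given $p$, and $knK=O(k^{1-1/p}n^{1+1/p})$. The construction of Section 5 builds the fan hierarchy in at most $p$ passes and $\widetilde O(knK)$ space.

We keep the hierarchy, the samples $R_t$ and the solutions $y_t$ in memory. We do not store the probabilities. When an edge $e$ arrives in iteration $t$, its endpoints and cost, together with the stored data, determine $\pi_s(e)$ for all $s<t$. We compute
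$$q_t(e)=\min\bigl\{1,\ K^{-p+\sum_{s<t}\pi_s(e)}\bigr\}$$
and sample $e$ with this probability. Thus each iteration takes one pass.

The calls to Lemmas 2.2 and 3.2 use only stored edges and run in polynomial time and linear space. Theorem 2.10 and Corollary 3.3 give the claimed bounds. In the unlikely event that the space bound would be exceeded, the algorithm reports failure. ∎

We compare this with the following lower bound.

**Theorem 4.2** ([AHS25]). *Any streaming algorithm that uses $\widetilde O(n)$ space and, with sufficiently large constant probability, approximates the distance between two given nodes of a weighted undirected graph within a constant factor requires $\Omega(\log n/\log\log n)$ passes.*

**Corollary 4.3.** *Fix $\alpha>2$. For requirements bounded by $\mathrm{polylog}\,n$, the number of passes needed to $\alpha$-approximate SNDP in $\widetilde O(n)$ space is $\Theta(\log n/\log\log n)$.*

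*Proof.* For the upper bound, apply Theorem 4.1 with $p=\lceil\log n/\log\log n\rceil$ and constant $\varepsilon$. For the lower bound, let $r(s,t)=1$ be the only nonzero requirement. The optimum is then the distance between $s$ and $t$, and Theorem 4.2 applies. ∎

### 4.2 Congested Clique

**Model.** There is one processor per node. It initially knows its incident edges, their costs and its own requirements. In each synchronous round, every processor may send a separate message of $O(\log n)$ bits to every other processor.

**Theorem 4.4.** *With high probability, a $(2+\varepsilon)$-approximation for SNDP can be computed and made known to all nodes in $\widetilde O(\varepsilon^{-2}k)$ rounds of the Congested Clique.*

*Proof.* Any $B$ words, distributed arbitrarily, can be made known to all nodes in $O(1+B/n)$ rounds. The nodes first announce how many words they hold and number the words consecutively. They send word $j$ to node $j\bmod n$, which forwards it to everyone.

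Compute the requirement forest in $O(\log n)$ rounds by Borůvka's algorithm, and set $K=2$. In each phase of Section 5, every node processes its own incident edges. The new centers, fans and stored edges are then announced. In each iteration of Algorithm 1, every edge is sampled by its endpoint of smaller identifier, and the sample is announced. The dual solutions and the final rounding are deterministic functions of the announced data, so every node computes them locally.

There are $\widetilde O(1/\varepsilon)$ batches of announcements. By Theorem 2.10, they contain $\widetilde O(\varepsilon^{-2}kn)$ words in total. ∎

## 5 Computing the Fan Hierarchy

We now prove Lemma 2.4, using the greedy collection of disjoint paths from [Par22].

Let $C_0=V$. For $1\le i<p$, obtain $C_i$ by keeping each node of $C_{i-1}$ independently with probability $1/K$. Let $C_p=\emptyset$. All classes are processed in parallel, so we fix one and omit it from the notation. We start with $V_0=V$ and the trivial 0-fans. To *store* an edge means to add it to $H_0$.

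> **Phase $i$, for $i=0,\dots,p-1$.** Every $v\in V_i$ starts with an empty collection $P_v$ of paths. Let $U_v$ be the set of nodes other than $v$ on these paths. Call $v$ *full* once $Q$ of its paths end in $C_{i+1}$.
>
> Process the edges of the class with both endpoints in $V_i$, in any order. For each endpoint $v$ that is not full, let $u$ be the other endpoint and do the following.
>
> 1. If $u\in U_v$, store the edge.
> 2. Otherwise, if some path of the $i$-fan of $u$ avoids $U_v\cup\{v\}$, store the edge. Add the first such path, preceded by the edge $\{v,u\}$, to $P_v$.
> 3. Otherwise, $v$ *skips* the edge.
>
> At the end, $V_{i+1}$ is the set of full nodes. The $(i+1)$-fan of such a node consists of its $Q$ paths that end in $C_{i+1}$.

Each phase takes one pass over the edges.

*Proof of Lemma 2.4.* In phase $i$, the paths of $P_v$ are disjoint apart from $v$. They have at most $i+1$ edges, all of which are stored, and they end in distinct nodes of $C_i$. This gives property 1 of Definition 2.3 by induction.

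For property 2, let $e=\{u,v\}\notin H_0$ have height $h$. Since $V_p=\emptyset$, one endpoint, say $v$, is not in $V_{h+1}$. Then $v$ was never full in phase $h$, so it skipped $e$. Consider the moment at which this happened. We have $u\notin U_v$, and each of the $Q$ paths in the $h$-fan of $u$ meets $U_v\cup\{v\}$.

The fan paths share only $u$. Hence at most one of them contains $v$, and each node of $U_v$ lies on at most one of them. Assign every fan path that avoids $v$ to a path of $P_v$ that it meets. A path of $P_v$ has at most $h+1\le p$ nodes in $U_v$, so it receives at most $p$ fan paths. At least $(Q-1)/p=4k$ paths of $P_v$ therefore receive one.

Choose $4k$ such paths and one assigned fan path for each. Every pair yields a walk from $u$ to $v$ with at most $2h+1$ edges. An edge lies on at most one fan path and at most one path of $P_v$, and thus on at most two of the walks. This proves property 2.

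It remains to bound the size. The bound on $|C_i|$ is a Chernoff bound. For $i\le p-2$, condition on $C_0,\dots,C_i$, which fixes the $i$-fans. The sequence of paths that $v$ would collect if it never became full does not depend on $C_{i+1}$. These paths have distinct ends, each of which lies in $C_{i+1}$ independently with probability $1/K$. Hence $|P_v|=O(K(Q+\log n))$ with high probability. In the last phase, $|P_v|\le|C_{p-1}|=O(kK+\log n)$, because $K^p\ge n/k$.

In both cases, $|U_v|\le p\,|P_v|=\widetilde O(kK)$. The edges stored on behalf of $v$ in one phase lead to distinct nodes of the final set $U_v$. Summing over the $n$ nodes, the $p=O(\log n)$ phases and the $O(\log n)$ classes bounds the stored edges, the fans and the working space by $\widetilde O(knK)$ words. ∎
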